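\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Gaussian Limit for Determinantal Fields\\ via Hadamard's Inequality%
\footnote{AMS subject classification: 60G55 (primary), 60F05 (secondary);
keywords and phrases: determinantal random point fields, linear statistics,
Central Limit Theorem, Hadamard's inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Soshnikov's Central Limit Theorem for linear
statistics of determinantal random point fields. Hadamard's inequality and
two choices of an orthonormal basis reduce it to Taylor's formula for one
bounded random variable.
\end{abstract}

\section{Introduction and Formulation of Results}

Let $\mu$ be a Borel measure, finite on compact sets, on a second countable
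locally compact Hausdorff space $E$. A random point field is a random locally
finite configuration $(x_i)$ of particles in $E$. Its correlation functions
$\rho_n$ are defined by
$$\Ex\sum_{i_1,\dots,i_n\ \mathrm{distinct}}F(x_{i_1},\dots,x_{i_n})
=\int_{E^n}F\rho_n\,d\mu^{\otimes n}$$
for Borel $F\geq 0$. The field is determinantal with kernel $K$ if
$$\rho_n(x_1,\dots,x_n)=\det\bigl(K(x_a,x_b)\bigr)_{a,b=1}^n,\qquad n\geq 1.$$

We work in the setting of [So3]. Thus $K(x,y)$ is the kernel of a Hermitian,
locally trace class operator $K$ on $L^2(E,\mu)$, and its diagonal values are
chosen so that
\begin{equation}\label{diag}
\Tr(\chi_BK\chi_B)=\int_BK(x,x)\,d\mu(x)
\end{equation}
for precompact Borel sets $B$. Here $\chi_B$ is the indicator of $B$, and
functions are identified with multiplication operators. Such a kernel
corresponds to a random point field exactly when $0\leq K\leq\Id$
([Ma]; [So1], Theorem 3).

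By a {\it test function} we mean a bounded real Borel function $f$ with
$\int|f(x)|K(x,x)\,d\mu(x)<\infty$. The integral is automatically finite when
the support of $f$ is precompact. A test function gives rise to a linear
statistic and to a Hermitian trace class operator,
$$S_f=\sum_if(x_i),\qquad T_f=K^{1/2}fK^{1/2}.$$
Both $f^2$ and $e^f-1$ are again test functions, and the classical formulas
for the mean, the variance and the Laplace transform read
\begin{align}
\Ex S_f&=\Tr T_f,\label{mean}\\
\Var S_f&=\Tr T_{f^2}-\Tr\bigl(T_f^{\,2}\bigr),\label{var}\\
\Ex e^{S_f}&=\det\bigl(\Id+T_{e^f-1}\bigr).\label{lap}
\end{align}
The determinant $\det(\Id+T)$ is the product of $1+\lambda_k$ over the
eigenvalues $\lambda_k$ of $T$.

When $f$ is an indicator, $S_f$ counts particles, and it is asymptotically
normal as soon as its variance diverges. This was proved by Costin and
Lebowitz [CL] for the sine kernel and by Soshnikov [So2] in general. Hough,
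Krishnapur, Peres and Vir\'ag [HKPV] explained it by representing the count as
a sum of independent Bernoulli variables. General test functions are the
subject of the main theorem of [So3].
\medskip

\noindent{\bf Theorem} ([So3], Theorem 1) {\it For each $L\geq0$ take a
determinantal field with Hermitian kernel $K_L$ and a bounded real measurable
function $f_L$ with precompact support. Write $V_L=\Var_LS_{f_L}$. Assume that
$V_L\to\infty$, that $\sup|f_L|=o(V_L^{\epsilon})$ for every $\epsilon>0$, and
that $\Ex_LS_{|f_L|}=O(V_L^{\delta})$ for some $\delta>0$. Then
$(S_{f_L}-\Ex_LS_{f_L})/\sqrt{V_L}$ tends in distribution to $N(0,1)$.}
\medskip

The original proof bounds each term in a trace formula for the cumulants. This
disposes of the cumulants of high order, and the remaining ones are handled by
the Marcinkiewicz theorem. A quantitative version of the Marcinkiewicz
approach was developed in [DGTT]. Breuer and Duits [BD] showed, for
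projections of finite rank, that the higher terms in the trace expansion of
the logarithm of (\ref{lap}) are controlled by the variance alone. For general
Hermitian kernels, [BGST] bounds the $n$th cumulant by
$c_n(\sup|f|)^{n-2}\Var S_f$. The shortest earlier proof that we know is due
to Deleporte and Lambert ([DL], Proposition A.11 and its corollary). They also
expand the logarithm of (\ref{lap}) in a series of traces, and they remove the
assumption on $\Ex_LS_{|f_L|}$.

In [So3], [BD], [BGST] and [DL] the work lies in estimating traces of
arbitrarily long products of non-commuting operators. The proof below needs no
such estimate, no cumulant expansion and no Marcinkiewicz theorem. It gives
the result in the following form.
\medskip

\noindent{\bf Theorem 1} {\it For each $L\geq 0$ take a determinantal field
with Hermitian kernel $K_L$ and a test function $f_L$. Suppose that
$V_L=\Var_LS_{f_L}$ is positive for large $L$ and that
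\begin{equation}\label{hyp}
\sup|f_L|=o\bigl(\sqrt{V_L}\bigr),\qquad L\to\infty.
\end{equation}
Then $(S_{f_L}-\Ex_LS_{f_L})/\sqrt{V_L}$ tends in distribution to $N(0,1)$.}
\medskip

\noindent{\bf Remark 1} Condition (\ref{hyp}) is the case $\epsilon=1/2$ of
Soshnikov's hypothesis, so Theorem 1 contains his theorem. It also contains
the theorem on particle counts. We claim novelty only for the proof: the
weakening of the hypotheses is already within reach of [DL] and of the
cumulant bounds in [BGST].
\medskip

For a real random variable $Y$ put
$$\Lambda(Y)=\log\Ex e^{Y}-\Ex Y.$$
A Gaussian variable has $\Lambda(Y)=\frac12\Var Y$. Theorem 1 comes from the
fact that $S_f$ almost satisfies this identity whenever $f$ is uniformly
small.
\medskip

\noindent{\bf Theorem 2} {\it For every determinantal field with Hermitian
kernel and every test function $f$ with $|f|\leq M$,}
\begin{equation}\label{main}
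\tfrac12e^{-2M}\Var S_f\ \leq\ \Lambda(S_f)\ \leq\ \tfrac12e^{2M}\Var S_f.
\end{equation}

To prove (\ref{main}) we attach to each orthonormal basis of $L^2(E,\mu)$ a
sequence of random variables $Y_j$ with $|Y_j|\leq M$, in such a way that
$$\Var S_f=\min_{\text{bases}}\sum_j\Var Y_j,\qquad
\Lambda(S_f)=\min_{\text{bases}}\sum_j\Lambda(Y_j).$$
Each $Y_j$ satisfies (\ref{main}) by Taylor's formula, and the inequalities
survive summation and passage to the minimum.
\medskip

\noindent{\bf Remark 2} When $f$ is an indicator, the minimizing $Y_j$ used
below are the Bernoulli variables of [HKPV]. Reading the diagonal entries of a
compressed operator as expectations is the device behind Berezin's trace
inequality [Be]. Laptev and Safarov [LS] used convexity of this kind to bound
the remainder in Szeg\H{o} type theorems by a squared Hilbert--Schmidt norm,
and (\ref{main}) is close in spirit to their estimate. To our knowledge the
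two minimum formulas have not previously been combined to prove the Central
Limit Theorem.
\medskip

Section 2 deduces Theorem 1 from Theorem 2, which is proved in Section 3. The
Appendix derives the standard formulas (\ref{mean})--(\ref{lap}) from the
definitions.

\section{Proof of Theorem 1}

Let $\eta_L=(S_{f_L}-\Ex_LS_{f_L})/\sqrt{V_L}$ and
$M_L=\sup|f_L|/\sqrt{V_L}$. For real $t$, Theorem 2 applied to
$tf_L/\sqrt{V_L}$ gives
$$\frac{t^2}{2}\,e^{-2|t|M_L}\ \leq\ \log\Ex_Le^{t\eta_L}\ \leq\
\frac{t^2}{2}\,e^{2|t|M_L}.$$
Since $M_L\to0$, we have $\Ex_Le^{t\eta_L}\to e^{t^2/2}$ for every real $t$.
By the continuity theorem for moment generating functions [Cu], this implies
that $\eta_L$ tends in distribution to $N(0,1)$.\hfill$\Box$

\section{Proof of Theorem 2}

We begin with one random variable. The argument is the one commonly used for
Hoeffding's lemma.
\medskip

\noindent{\bf Lemma 1} {\it If $|Y|\leq M$, then
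$\frac12e^{-2M}\Var Y\leq\Lambda(Y)\leq\frac12e^{2M}\Var Y$.}
\medskip

\noindent{\bf Proof of Lemma 1} The function $\phi(t)=\Lambda(tY)$ has
$\phi(0)=\phi'(0)=0$, so $\Lambda(Y)=\frac12\phi''(t)$ for some $t\in(0,1)$.
Now $\phi''(t)$ is the variance of $Y$ under the probability measure with
density $w=e^{tY}/\Ex e^{tY}$. Thus
$$\phi''(t)=\min_{c\in\mathbb R}\Ex\bigl[w\,(Y-c)^2\bigr],\qquad
\Var Y=\min_{c\in\mathbb R}\Ex\bigl[(Y-c)^2\bigr],$$
and it remains to note that $e^{-2M}\leq w\leq e^{2M}$.\hfill$\Box$
\medskip

Put $g=e^f-1$ and let $(u_j)$ be an orthonormal basis of the separable space
$L^2(E,\mu)$. Since $0\leq K\leq\Id$, the measure $|K^{1/2}u_j|^2\,d\mu$ has
mass at most one. Draw a point $x$ from this measure and set $Y_j=f(x)$; with
the remaining probability set $Y_j=0$. Then $|Y_j|\leq M$ and
\begin{equation}\label{Y}
\Ex Y_j=\langle T_fu_j,u_j\rangle,\quad
\Ex Y_j^2=\langle T_{f^2}u_j,u_j\rangle,\quad
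\Ex e^{Y_j}=1+\langle T_gu_j,u_j\rangle.
\end{equation}
Any unit vector can serve as $u_1$, so the last identity shows that
$\Id+T_g\geq e^{-M}\Id$. As the three operators are trace class, all the
series below converge absolutely.
\medskip

\noindent{\bf Lemma 2} {\it For every orthonormal basis $(u_j)$:

{\rm (a)} $\Var S_f\leq\sum_j\Var Y_j$, with equality if $(u_j)$ diagonalizes
$T_f$;

{\rm (b)} $\Lambda(S_f)\leq\sum_j\Lambda(Y_j)$, with equality if $(u_j)$
diagonalizes $T_g$.}
\medskip

\noindent{\bf Proof of Lemma 2} By (\ref{var}) and (\ref{Y}),
$$\sum_j\Var Y_j-\Var S_f
=\Tr\bigl(T_f^{\,2}\bigr)-\sum_j\langle T_fu_j,u_j\rangle^2
=\sum_{i\neq j}|\langle T_fu_i,u_j\rangle|^2,$$
which proves (a). By (\ref{mean}), (\ref{lap}) and (\ref{Y}),
$$\sum_j\Lambda(Y_j)-\Lambda(S_f)
=\sum_j\log\bigl(1+\langle T_gu_j,u_j\rangle\bigr)-\log\det(\Id+T_g).$$
The right-hand side vanishes in an eigenbasis of $T_g$. In any basis it is
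non-negative by Hadamard's inequality: the determinant of a positive operator
is at most the product of its diagonal entries. The usual proof works in
infinite dimensions. Let $(v_k)$ be an orthonormal eigenbasis of $T_g$ with
eigenvalues $\lambda_k$. The numbers $p_{jk}=|\langle u_j,v_k\rangle|^2$ sum
to one in each index, and concavity gives
$$\log\bigl(1+\langle T_gu_j,u_j\rangle\bigr)
=\log\sum_kp_{jk}(1+\lambda_k)\ \geq\ \sum_kp_{jk}\log(1+\lambda_k).$$
Summing over $j$ proves (b).\hfill$\Box$
\medskip

The operators $T_f$ and $T_g$ are compact and Hermitian, so each has an
orthonormal eigenbasis. In an eigenbasis of $T_f$ the two lemmas give
$$\Lambda(S_f)\ \leq\ \sum_j\Lambda(Y_j)\ \leq\
\tfrac12e^{2M}\sum_j\Var Y_j\ =\ \tfrac12e^{2M}\Var S_f.$$
In an eigenbasis of $T_g$ they give
$$\Lambda(S_f)\ =\ \sum_j\Lambda(Y_j)\ \geq\
\tfrac12e^{-2M}\sum_j\Var Y_j\ \geq\ \tfrac12e^{-2M}\Var S_f.$$
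These are the two halves of (\ref{main}).\hfill$\Box$

\section*{Appendix}

The following facts are well known (see e.g.\ [So1]), and the earlier proofs
start from them as well. We include a derivation to keep the paper
self-contained.
\medskip

\noindent{\bf Lemma 3} {\it If $f$ is a test function, then $T_f$ is trace
class and (\ref{mean})--(\ref{lap}) hold.}
\medskip

\noindent{\bf Proof} Take an orthonormal basis $(u_j)$ and put
$\psi_j=K^{1/2}u_j$. For precompact $B$ we have
$\sum_j\int_B|\psi_j|^2d\mu=\Tr(\chi_BK\chi_B)<\infty$. Together with
$K=\sum_j\langle\,\cdot\,,\psi_j\rangle\psi_j$ and (\ref{diag}), this gives
\begin{equation}\label{ker}
K(x,y)=\sum_j\psi_j(x)\overline{\psi_j(y)},\qquad
K(x,x)=\sum_j|\psi_j(x)|^2
\end{equation}
for almost every $(x,y)$ and almost every $x$, respectively. Also
$\langle T_fu_i,u_j\rangle=\int f\psi_i\overline{\psi_j}\,d\mu$. For $f\geq0$
it follows that
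$$\Tr T_f=\int f(x)K(x,x)\,d\mu(x)=\Ex S_f<\infty.$$
Splitting a general $f$ into its positive and negative parts, we see that
$T_f$ is trace class, that $S_f$ converges absolutely almost surely, and that
(\ref{mean}) holds.

The expressions for $\rho_1$ and $\rho_2$ give
$$\Var S_f=\int f(x)^2K(x,x)\,d\mu(x)
-\iint f(x)f(y)|K(x,y)|^2\,d\mu(x)\,d\mu(y).$$
By (\ref{ker}) the double integral equals
$\sum_{i,j}|\langle T_fu_i,u_j\rangle|^2=\Tr(T_f^{\,2})$. Termwise integration
is allowed because $(\sum_j|\psi_j(x)\psi_j(y)|)^2\leq K(x,x)K(y,y)$. This
proves (\ref{var}).

Finally let $g=e^f-1$, and choose for $(u_j)$ an eigenbasis of $T_g$, so that
$\int g\psi_i\overline{\psi_j}\,d\mu=\lambda_j\delta_{ij}$. By (\ref{ker}) and
the Cauchy--Binet formula, almost everywhere
$$\rho_n(x_1,\dots,x_n)=\sum_{j_1<\dots<j_n}
\bigl|\det\bigl(\psi_{j_a}(x_b)\bigr)_{a,b=1}^n\bigr|^2.$$
Expand each squared determinant over pairs of permutations and integrate it
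against $g(x_1)\cdots g(x_n)$. Only the $n!$ pairs of equal permutations
contribute, and each gives $\lambda_{j_1}\cdots\lambda_{j_n}$. Multiplying out
$e^{S_f}=\prod_i(1+g(x_i))$, we therefore get
\begin{align*}
\Ex e^{S_f}
&=1+\sum_{n\geq1}\frac1{n!}\int g(x_1)\cdots g(x_n)\,\rho_n\,d\mu^{\otimes n}\\
&=1+\sum_{n\geq1}\ \sum_{j_1<\dots<j_n}\lambda_{j_1}\cdots\lambda_{j_n}
=\prod_j(1+\lambda_j).
\end{align*}
To justify the interchanges, note that the Gram determinant $\rho_n$ is at
most $\prod_bK(x_b,x_b)$. Hence the first series, with $|g|$ in place of $g$,
is bounded by $\exp\int|g(x)|K(x,x)\,d\mu(x)<\infty$, and Fubini's theorem
applies. This proves (\ref{lap}).\hfill$\Box$

\end{document}
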